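\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\dot{H}^1}
\newcommand{\hm}{\dot{H}^{-1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Energy-critical NLS without repulsivity]{Scattering for the focusing energy-critical inhomogeneous NLS without a repulsivity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3D focusing energy-critical NLS with a coefficient $g$ that is merely measurable and obeys $0\le g\le|x|^{-b}$, $0\le b<2$. We prove global well-posedness and scattering in $\dot H^1$ below the ground state of the model coefficient $|x|^{-b}$, with no regularity of $g$ and no condition on $x\cdot\nabla g$. No symmetry is assumed for $1\le b<2$, and radial symmetry is assumed for $b<1$. For the radial quintic equation with an arbitrary bounded $g\ge0$, and for an explicit class of non-radial coefficients with $1\le b\le\frac32$, we reach the ground state level of $g$ itself. The main tools are a sharp one-sided strengthening of the Hardy--Sobolev inequality and a nonlocal virial identity.
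\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the Cauchy problem
\begin{equation}\label{maineq}
\left\{\begin{array}{l}
iu_t+\Delta u+g|u|^{p-1}u=0\quad\text{in }\R^{1+3},\\
u(0)=\vp\in\h(\R^3),
\end{array}\right.
\end{equation}
where $0\le b<2$ and $p=5-2b$ is the energy-critical power. The coefficient $g=g(x)$ is a measurable function with
\begin{equation}\label{scaling}
0\le g_i\le|x|^bg(x)\le g_s<\infty .
\end{equation}
Here $g_i$ and $g_s>0$ are the essential infimum and supremum of $|x|^bg$. If $b\ge1$ we work in $\cH=\h$. If $b<1$ we assume that $g$ is radial and work in $\cH=\h_{rad}$. The energy is
$$
E_g(f)=\frac12\|f\|_{\h}^2-\frac1{p+1}\int g|f|^{p+1}dx .
$$
For the model coefficient $g=|x|^{-b}$ the ground state $Q_b(x)=\big(1+\frac{|x|^{2-b}}{3-b}\big)^{-\frac1{2-b}}$ is a stationary solution.

We call \eqref{maineq} globally well-posed on a set of data if each datum has a unique solution $u\in C(\R;\cH)$, the energy is conserved, and $u$ depends continuously on the datum, locally uniformly in time. The solution scatters if $e^{-it\Delta}u(t)$ converges in $\h$ as $t\to\pm\infty$.

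For $g=1$, scattering below the ground state is due to Kenig and Merle \cite{km} for radial data. The radial assumption was removed by Killip and Visan \cite{kv} in dimensions five and higher, by Dodson \cite{dod} in dimension four, and recently by Su and Zhao \cite{sz} in dimension three. For $g=|x|^{-b}$ on $\R^3$, non-radial data were treated by Guzm\'an and Murphy \cite{gm} for $b=1$, by Guzm\'an and Xu \cite{gx} for $0<b\le\frac43$, and by Park \cite{park} for $0<b<\frac32$. General coefficients were studied by Cho, Hong and Lee \cite{chl} for $b<\frac43$ and by Cho and Lee \cite{cl} for $\frac43\le b<\frac32$. Besides radial symmetry, these two papers require the bound $|\nabla g|\les|x|^{-b-1}$, a relation between $g_i$ and $g_s$, and the rigidity, or repulsivity, condition
\begin{equation}\label{rig-con}
x\cdot\nabla g\ge-bg .
\end{equation}

Condition \eqref{rig-con} gives a good sign to the term containing $\nabla g$ in the virial identity. It says that $|x|^bg$ is nondecreasing along rays, so it excludes every localized coefficient. Hypotheses of this type are customary in large data scattering theory; see for instance \cite{bm}. Whether they are necessary was asked by Hong \cite{hong} for equations with a potential. For \eqref{maineq} one expects that decreasing $g$ can only help solutions to disperse, but there is no comparison principle to justify this. Our first theorem confirms the expectation.

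Given $K_*>0$, consider the data satisfying
\begin{equation}\label{e-cond}
\vp\in\cH,\qquad E_g(\vp)<\frac{p-1}{2(p+1)}K_*,\qquad\|\vp\|_{\h}^2<K_* .
\end{equation}

\begin{thm}\label{main1}
Let $0\le b<2$. Let $g$ be any measurable function satisfying \eqref{scaling}, radial if $b<1$, and let $K_*=g_s^{-\frac2{p-1}}\|Q_b\|_{\h}^2$. Then \eqref{maineq} is globally well-posed for the data \eqref{e-cond}, and all these solutions scatter.
\end{thm}

The threshold is that of the largest admissible coefficient $g_s|x|^{-b}$, so it is optimal for the class \eqref{scaling}. Under the variational condition of \cite{chl}, the energy level $E_g(Q_b)$ used there is at most the one in \eqref{e-cond}. The range $\frac32\le b<2$, left open in \cite{cl}, is included.

An individual coefficient has its own variational threshold
$$
K_g=\inf\Big\{\|f\|_{\h}^2:\ f\in\cH\setminus\{0\},\ \|f\|_{\h}^2=\int g|f|^{p+1}dx\Big\}.
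$$
It is at least $g_s^{-2/(p-1)}\|Q_b\|_{\h}^2$ and can be arbitrarily larger. In two situations we reach it.

\begin{thm}\label{main2}
The conclusion of Theorem \ref{main1} holds with $K_*=K_g$ in each of the following cases.
\begin{enumerate}
\item[$(1)$] $b=0$, and $g\ge0$ is any nonzero bounded radial function.
\item[$(2)$] $1\le b\le\frac32$, and $g$ satisfies \eqref{scaling} with $g_i\ge\frac3{4\sqrt{p-1}}\,g_s$.
\end{enumerate}
\end{thm}

Whenever the infimum $K_g$ is attained, a minimizer is a stationary solution that gives equality in both inequalities of \eqref{e-cond}, so Theorem \ref{main2} is sharp for that $g$. In case (1) this happens, by compactness, for every $g$ supported in an annulus. We do not know whether $K_g$ is the scattering threshold in the remaining cases.

We never differentiate $g$. The nonlinear term of the virial identity is kept in the form $\int g|u|^p(x\cdot\nabla|u|+\frac32|u|)\,dx$, and we estimate it for the worst possible $g$. The next theorem shows that this costs nothing in the constant.

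\begin{thm}\label{main3}
Let $0\le b<2$. For every $f\in\cH$,
\begin{equation}\label{onesided}
\int|x|^{-b}|f|^p\Big(x\cdot\nabla|f|+\frac32|f|\Big)_+dx\le\|Q_b\|_{\h}^{1-p}\,\|f\|_{\h}^{p+1},
\end{equation}
with equality for $f=Q_b$.
\end{thm}

Without the positive part, the left side equals $\int|x|^{-b}|f|^{p+1}dx$, and \eqref{onesided} becomes the sharp Hardy--Sobolev inequality \cite{lieb}. For $b<1$ the left side is unbounded on the unit ball of $\h$, as one sees by concentrating at a point $x\neq0$. This is why we do not treat non-radial data for $b<1$.

The proof of Theorem \ref{main3} starts from the one-dimensional argument of Sz.-Nagy \cite{nagy}, and combines estimates along rays with inequalities on the sphere, as Dolbeault, Esteban and Loss did in \cite{del}. Multiplier estimates that leave the potential undifferentiated are known for linear problems \cite{fkv}. For Theorem \ref{main2}(1) we use a bounded function of the dilation generator. Other multipliers of this kind appear in \cite{sof}. The local theory uses regularity in time in place of regularity in space, an idea found in \cite{kato,pech}. Finally, we pass from the virial estimate to scattering by adapting the interval combinatorics of Bourgain \cite{bour} and Tao \cite{tao}.

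\medskip
\noindent\textbf{Notations.}\\
$\bullet$ We put $\al=p-1=4-2b$, $q=p+1$, and $\ip{f_1}{f_2}=\int f_1\bar f_2\,dx$. We write
$$
F(f)=g|f|^\al f,\quad\Omega_f=|x|^{-b}|f|^\al,\quad K(f)=\|\nabla f\|_{L^2}^2,\quad P(f)=\int g|f|^qdx .
$$
$\bullet$ After multiplying $u$ by $g_s^{1/\al}$ we may and do assume $g_s=1$.\\
$\bullet$ $L^{r,s}$ is the Lorentz space. The scales $R$ and frequencies $N$ range over $2^{\mathbb Z}$.\\
$\bullet$ $\chi$ is a smooth radial function with $1_{|x|\le1}\le\chi\le1_{|x|\le2}$, and $\chi_R=\chi(\cdot/R)$.\\
$\bullet$ Constants may depend on $b$ and on a bound $A$ for the $\h$ norms involved. They do not depend on $g$.

\section{Local theory}
The results of this section use only $0\le g\le|x|^{-b}$ and the bound $A$.

\subsection{Preliminaries}
We use H\"older's inequality in Lorentz spaces and the embedding $\dot H^s\subset L^{\frac6{3-2s},2}$, $0<s<\frac32$; see \cite{oneil}. In particular,
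\begin{equation}\label{holder}
\begin{aligned}
\|Vf\|_{\hm}\les\|Vf\|_{L^{6/5,2}}&\les\|V\|_{L^{3/2,\infty}}\|f\|_{L^{6,2}},\\
\|Vf_1f_2\|_{L^1}&\les\|V\|_{L^{3/2,\infty}}\|f_1\|_{L^{4,2}}\|f_2\|_{L^{12,2}}.
\end{aligned}
\end{equation}
We also use the Strichartz estimates \cite[Theorems 1.2 and 10.1]{kt}. They give $\|e^{it\Delta}f\|_{L^{10}_{t,x}}\les\|f\|_{\h}$ and, if $iz_t+\Delta z=G_1+G_2$,
\begin{equation}\label{stri}
\|z\|_{L_t^\infty L^2}+\|z\|_{L_t^2L^{6,2}}\les\|z(t_0)\|_{L^2}+\|G_1\|_{L_t^2L^{6/5,2}}+\|G_2\|_{L_t^1L^2}.
\end{equation}

Concentration is measured by
$$
\mu_R(f)=R^{-1}\|\chi_Rf\|_{L^2},\qquad\mathcal N_\eta(f)=\sum_{R:\ \mu_R(f)>\eta}R^{-2}.
$$
Hardy's inequality gives
\begin{equation}\label{hardy}
\sum_R\mu_R(f)^2\les K(f).
\end{equation}

\begin{lem}\label{potential}
Let $f\in\cH$ and $\|f\|_{\h}\le A$. Then $\|\Omega_f\|_{L^{3/2,\infty}}\les1$. For every $\ve>0$ there are $\eta,\Lambda>0$, depending only on $\ve,A,b$, such that
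$$
\big\|\big(\Omega_f-\Lambda\mathcal N_\eta(f)\big)_+\big\|_{L^{3/2,\infty}}\le\ve .
$$
\end{lem}

\begin{proof}
Let $\|\cdot\|_{r,R}$ be the $L^r$ norm on $\{R/2<|x|\le R\}$ for the measure $R^{-3}dx$. If $\sup_R\||x|^2V\|_{2,R}\le\delta$, then
$$
|\{|V|>\tau\}|\les\sum_R\min(R^3,\delta^2\tau^{-2}R^{-1})\les(\delta/\tau)^{3/2},
$$
so that $\|V\|_{L^{3/2,\infty}}\les\delta$.

Now $|x|^2\Omega_f=|w|^\al$ with $w=|x|^{1/2}f$. We have $\|w\|_{6,R}\les1$, and $|w|\les1$ if $f$ is radial. Since $\al\le2$ when $b\ge1$, in all cases $\||w|^\al\|_{3,R}\les1$. This proves the first claim. It also shows that $\|(|w|^\al-\Lambda/4)_+\|_{2,R}\les\Lambda^{-1/2}$, which handles the shells with $\mu_R(f)>\eta$. On the other shells $\||w|^\al\|_{1/2,R}\les\eta^\al$, so $\||w|^\al\|_{2,R}$ is small by interpolation.
\end{proof}

Since
\begin{equation}\label{lip}
|F(f_1)-F(f_2)|\le p\,(\Omega_{f_1}+\Omega_{f_2})|f_1-f_2|,
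\end{equation}
the map $F:\cH\to L^{6/5,2}\subset\hm$ is Lipschitz on bounded sets. The same local Sobolev bounds show that for $\|f\|_{\h}\le A$,
\begin{equation}\label{xF}
\int_{R\le|x|\le2R}|x|^2|F(f)|^2dx\les\int_{R\le|x|\le2R}\Big(|\nabla f|^2+\frac{|f|^2}{|x|^2}\Big)dx .
\end{equation}
Indeed, $|x|^5|F(f)|^2\le|w|^{2p}$, and $2p\le6$ when $b\ge1$.

By a \emph{solution} on an interval $I$ we mean a bounded, weakly continuous map $u:I\to\cH$ that solves the equation in the sense of distributions. Then $u_t\in L^\infty\hm$, and Duhamel's formula holds. Interpolation between $\h$ and $\hm$ gives
\begin{equation}\label{half}
\|u(t)-u(t')\|_{L^2}\les|t-t'|^{1/2}.
\end{equation}
From $\frac d{dt}\|\chi_Ru\|_{L^2}^2=4\im\int\chi_R\bar u\,\nabla\chi_R\cdot\nabla u$ we get
\begin{equation}\label{mass}
|\mu_R(u(t))-\mu_R(u(t'))|\les R^{-2}|t-t'| .
\end{equation}
Since $\mu_{DR}\ge\mu_R/D$ for $D\ge2$, for all $B,\eta>0$ there is a dyadic $D\ge2$ such that
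\begin{equation}\label{persist}
\mu_R(u(t))>\eta,\quad|t-t'|\le BR^2\quad\Longrightarrow\quad\mu_{DR}(u(t'))\ge\frac\eta{2D}.
\end{equation}

\begin{lem}\label{compact}
Let $u_n$ be solutions bounded by $A$, with coefficients $0\le g_n\le|x|^{-b}$, on intervals that exhaust $I$. Along a subsequence, $|x|^bg_n\to|x|^bg_\infty$ weak-$*$ in $L^\infty$, and $u_n(t)\to u(t)$ weakly in $\h$ and strongly in $L^2_{loc}$, locally uniformly in $t$. The limit is a solution on $I$ with coefficient $g_\infty$.
\end{lem}

\begin{proof}
The convergence follows from \eqref{half} and the theorems of Rellich and Arzel\`a--Ascoli. For each $t$, the functions $\Omega_{u_n}u_n$ are bounded in $L^{6/5,2}$ and converge locally in measure. Hence they converge in $L^1_{loc}$, and we can pass to the limit in the equation.
\end{proof}

\subsection{Differences of solutions}
Fix $\ve$ small compared with the constants in \eqref{holder} and \eqref{stri}, and let $\eta_0$ be the number $\eta$ given by Lemma \ref{potential}. We may assume that $P(f)\le\frac12K(f)$ whenever $\mathcal N_{\eta_0}(f)=0$.

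\begin{lem}\label{diff}
Let $u,\tilde u$ be solutions on $I$, bounded by $A$, with
$$
\int_I\big(\mathcal N_{\eta_0}(u(t))+\mathcal N_{\eta_0}(\tilde u(t))\big)dt\le B .
$$
If $z=u-\tilde u$ belongs to $L^2$ at one time, then $\|z(t)\|_{L^2}\le C(B)\|z(t')\|_{L^2}$ for all $t,t'\in I$. Moreover, $e^{-it\Delta}z(t)$ converges in $L^2$ at both ends of $I$.
\end{lem}

\begin{proof}
By \eqref{half} and the Sobolev embedding, the left side of \eqref{stri} is finite on compact subintervals. By \eqref{lip} and Lemma \ref{potential}, $iz_t+\Delta z=G_1+G_2$, where
$$
\|G_1(t)\|_{L^{6/5,2}}\les\ve\|z(t)\|_{L^{6,2}},\qquad|G_2|\le p\Lambda\big(\mathcal N_{\eta_0}(u)+\mathcal N_{\eta_0}(\tilde u)\big)|z| .
$$
Divide $I$ into $C(B)$ intervals on each of which both terms can be absorbed in \eqref{stri}. This gives the bound. It also gives $G_1\in L^2_IL^{6/5,2}$ and $G_2\in L^1_IL^2$, and the convergence follows from \eqref{stri}.
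\end{proof}

\subsection{Where concentration comes from}
The next lemma shows that the distant past has little effect, even when no spacetime norm is known to be finite.

\begin{lem}\label{past}
Let $u$ be a solution on $[t_1,t_2]$, bounded by $A$, with $t_2\le-1$. If $\widehat\phi\in C_c^\infty(\R^3\setminus\{0\})$, then
$$
\Big|\int_{t_1}^{t_2}\ip{F(u(t))}{e^{it\Delta}\phi}\,dt\Big|\le C_\phi|t_2|^{-1/4}.
$$
\end{lem}

\begin{proof}
For a small $h>0$ depending on $\phi$ we can write $\phi=(1-e^{-ih\Delta})\psi$ with $\widehat\psi\in C_c^\infty$. Put $\psi_t=e^{it\Delta}\psi$ and $F_t=F(u(t))$. The dispersive estimate gives $\|\psi_t\|_{L^{6,2}}\les|t|^{-1}$ and $\|\psi_t\|_{L^{12,2}}\les|t|^{-5/4}$. This settles the case $t_2-t_1\le h$. Otherwise the integral equals
$$
\int_{t_1}^{t_2-h}\ip{F_t-F_{t+h}}{\psi_t}dt+\int_{t_2-h}^{t_2}\ip{F_t}{\psi_t}dt-\int_{t_1}^{t_1+h}\ip{F_t}{\psi_{t-h}}dt .
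$$
The last two terms are $O(|t_2|^{-1})$. By \eqref{half}, $u(t+h)-u(t)$ is bounded in $H^1\subset L^{4,2}$. So \eqref{lip} and \eqref{holder} bound the first integrand by $C_\phi|t|^{-5/4}$.
\end{proof}

For fixed $0<\eta\le\eta_0$, call $(t,R)$ a \emph{concentration point} of $u$ if $\mu_R(u(t))>\eta$.

\begin{prop}\label{pred}
There is $L=L(\eta,A,b)\ge2$ with the following property. If $u$ is a solution on $[0,t]$, bounded by $A$, and $(t,R)$ is a concentration point, then one of the following holds.
\begin{enumerate}
\item[$(i)$] $t\le LR^2$.
\item[$(ii)$] The $L^{10}$ norm of $e^{is\Delta}u(0)$ on $\{t-R^2\le s\le t,\ R/L\le|x|\le LR\}$ is at least $1/L$.
\item[$(iii)$] There is a concentration point $(t',R')$ with $R^2\le t-t'\le LR^2$ and $R/L\le R'\le LR$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose there are counterexamples with $L=n\to\infty$. We rescale and translate them so that $(t,R)=(0,1)$. This gives solutions $u_n$ on $[-T_n,0]$, $T_n>n$, with coefficients $0\le g_n\le|x|^{-b}$. Let $u$ be a limit on $(-\infty,0]$ as in Lemma \ref{compact}. Then $\mu_1(u(0))\ge\eta$. Since $(iii)$ fails, $\mathcal N_{\eta_0}(u(t))=0$ for $t\le-1$.

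Let $v_n(t)=e^{i(t+T_n)\Delta}u_n(-T_n)$. Since $(ii)$ fails, any weak limit of these free waves vanishes for $-1\le t\le0$. Thus $v_n(0)\rightharpoonup0$. By Duhamel's formula and Lemma \ref{past},
$$
|\ip{u_n(t)}{e^{it\Delta}\phi}-\ip{v_n(0)}{\phi}|\le C_\phi|t|^{-1/4}\qquad(-T_n\le t\le-1).
$$
Letting $n\to\infty$, we see that $e^{-it\Delta}u(t)\rightharpoonup0$ as $t\to-\infty$.

For $h>0$ apply Lemma \ref{diff} to $z(t)=u(t)-u(t-h)$ on $(-\infty,-1]$. The strong limit of $e^{-it\Delta}z(t)$ at $-\infty$ must be zero, and so $z=0$. Thus $u$ is stationary for $t\le-1$. At these times $K(u)=P(u)\le\frac12K(u)$, so $u(-1)=0$. Now \eqref{mass} gives $\|\chi_Ru(0)\|_{L^2}\les R^{-1}$ for all $R$. Hence $u(0)=0$, a contradiction.
\end{proof}

\section{Virial estimates}
From now on $K_*$ is as in Theorem \ref{main1} or Theorem \ref{main2}, and $E_*=\frac\al{2q}K_*$. In both cases
\begin{equation}\label{sob}
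P(f)\le K_*^{-\al/2}K(f)^{q/2}\qquad(f\in\cH),
\end{equation}
by the sharp Hardy--Sobolev inequality \cite{lieb} or by the definition of $K_g$.

We often pass to the cylinder $\cC=\R\times\mathbb S^2$ by writing
$$
f(x)=|x|^{-1/2}w(y,\theta),\qquad x=e^y\theta .
$$
The sphere carries the \emph{probability} measure. Then
$$
K(f)=4\pi H(w),\qquad H(w)=\int_\cC|w_y|^2+|\nabla_\theta w|^2+\tfrac14|w|^2 .
$$
The integrals of $|x|^{-2}|f|^2$, $|x|^{-b}|f|^q$ and $|f|^6$ are $4\pi$ times the integrals of $|w|^2$, $|w|^q$ and $|w|^6$ over $\cC$. The operator $x\cdot\nabla+\frac32$ becomes $\partial_y+1$.

\subsection{A family of virial identities}
Let $D_sf(x)=e^{3s/2}f(e^sx)$ and
$$
Z_s=\frac{D_s-D_{-s}}{2\sinh s}\quad(s>0),\qquad Z_0=x\cdot\nabla+\frac32 .
$$
On the cylinder $Z_s$ is the Fourier multiplier $\cos s\zeta+i\coth s\,\sin s\zeta$, where $\zeta$ is dual to $y$. This symbol is bounded by $2+|\zeta|$ and tends to $1+i\zeta$ as $s\to0$. Therefore
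\begin{equation}\label{Zbound}
\||x|^{-1}Z_sf\|_{L^2}\les\|f\|_{\h}
\end{equation}
uniformly in $s$, and $|x|^{-1}Z_sf\to|x|^{-1}Z_0f$ in $L^2$. For a probability measure $\nu$ on $[0,\infty)$ we define
$$
Z=\int Z_s\,d\nu,\qquad\cA(f)=\int\re\ip{\nabla f}{D_s\nabla f}\,d\nu,\qquad\cV(f)=\cA(f)-\re\ip{F(f)}{Zf}.
$$

\begin{lem}\label{identity}
Let $f\in L^\infty(J;H^1)$ be weakly continuous and supported in a fixed ball. If $if_t+\Delta f+F(f)=G$, where $f(t)\in\cH$ and $|x|G\in L^\infty_JL^2$, then
$$
\frac d{dt}\im\ip{Zf}{f}=2\cV(f)+2\re\ip{G}{Zf}.
$$
\end{lem}

\begin{proof}
For $s>0$ the operator $Z_s$ is skew-adjoint on $L^2$ and bounded on $H^1$. Since $f_t\in L^\infty H^{-1}$,
$$
\frac d{dt}\im\ip{Z_sf}{f}=2\re\ip{\nabla f}{\nabla Z_sf}+2\re\ip{G-F(f)}{Z_sf}.
$$
From $\nabla D_s=e^sD_s\nabla$ we get $\re\ip{\nabla f}{\nabla Z_sf}=\re\ip{\nabla f}{D_s\nabla f}$. By \eqref{xF} and \eqref{Zbound}, we may let $s\to0$ in the time-integrated identity, and then integrate it against $\nu$.
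\end{proof}

For Theorem \ref{main1} and Theorem \ref{main2}(2) we take $\nu=\delta_0$, so that $Z=Z_0$ and $\cA=K$. For Theorem \ref{main2}(1) we take $d\nu=\frac12e^{-s/2}ds$. The real part of the symbol of $Z$ is then $(1+4\zeta^2)^{-1}$, so that $\cA(f)=\frac14\int|x|^{-2}|f|^2$ for radial $f$. In all cases
\begin{equation}\label{Alower}
\cA(f)\ge\frac14\int\frac{|f|^2}{|x|^2}dx\qquad(f\in\cH).
\end{equation}
The rest of this section proves the following.

\begin{prop}\label{positive}
If $f\in\cH$, $E_g(f)\le E_*$ and $K(f)\le K_*$, then $\cV(f)\ge0$.
\end{prop}

In the setting of Theorem \ref{main1} this follows from Theorem \ref{main3}, because
$$
\re\ip{F(f)}{Z_0f}=\int g|f|^p\Big(x\cdot\nabla|f|+\frac32|f|\Big)dx\le\Big(\frac{K(f)}{K_*}\Big)^{\al/2}K(f).
$$

\subsection{The one-sided Hardy--Sobolev inequality}
Let $c_\al=4\int_0^1s\sqrt{1-s^\al}\,ds$. We begin on a single ray.

\begin{lem}\label{line}
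Let $w\ge0$ be Lipschitz on $\R$ with compact support, and let $m=\max w$. Put
$$
\Phi(\kappa)=\int(w'^2+\kappa^2w^2)\,dy-c_\al\kappa^{1+4/\al}.
$$
Then
$$
\int w^q\le\Phi(m^{\al/2}),\qquad\int w^p|w+w'|\le\Phi\big(\min(m,1)^{\al/2}\big)+\frac14\int_{w>1}w^{2p}.
$$
\end{lem}

\begin{proof}
Let $0<\kappa\le m^{\al/2}$. On the set $S=\{0<w^\al\le\kappa^2\}$ put $\tau=\sqrt{\kappa^2-w^\al}$ and $\sigma=w'/w$. Then
$$
w'^2+\kappa^2w^2=w^q+w^2(|\sigma|-\tau)^2+2\tau w|w'| .
$$
Each value in $(0,\kappa^{2/\al})$ is taken at least twice, so $\int_S2\tau w|w'|\ge c_\al\kappa^{1+4/\al}$. Taking $\kappa=m^{\al/2}$ gives the first inequality.

Now take $\kappa=\min(m,1)^{\al/2}\le1$. At points of $S$ where $\sigma<-1$,
$$
(|\sigma|-\tau)^2\ge4(|\sigma|-1)(1-\tau)\ge2(|\sigma|-1)(1-\tau^2)\ge2(|\sigma|-1)w^\al .
$$
Since $|1+\sigma|=1+\sigma+2(-1-\sigma)_+$, it follows that on $S$
$$
w^p|w+w'|\le w^pw'+w'^2+\kappa^2w^2-2\tau w|w'| .
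$$
If $\{w>1\}$ is nonempty, then $\kappa=1$, and on this set
$$
w^p|w+w'|\le2ww'+w'^2+w^2+\tfrac14w^{2p}.
$$
We integrate, noting that $\int_Sw^pw'=\int_{w>1}ww'=0$.
\end{proof}

The function $U(y)=(\frac12\operatorname{sech}\frac{\al y}4)^{2/\al}$ satisfies $U'^2=\frac14U^2-U^q$ and $U''=\frac14U-\frac q2U^p$. Writing $H_0=H(U)$, we find
\begin{equation}\label{H0}
\int U^q=\frac2qH_0,\qquad\frac\al qH_0=2\int U'^2=c_\al2^{-1-4/\al}.
\end{equation}
On the cylinder $Q_b$ is a translate of $(q/2)^{1/\al}U$, so $K(Q_b)=4\pi(q/2)^{2/\al}H_0$. Jensen's inequality for the measure $2s\,ds$ gives $c_\al\le2\sqrt{\al/q}$. Hence
\begin{equation}\label{H0bound}
H_0^\al\le\frac1{16}\Big(1+\frac2\al\Big)^{\al/2}\le\frac18\qquad(\al\le2).
\end{equation}

We need three inequalities for real functions $\phi$ on $\mathbb S^2$. If $\phi=\sum\phi_\ell$ is the expansion in spherical harmonics, then
\begin{align}
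\|\phi\|_{L^{2\gamma}}^2&\le\|\phi\|_{L^2}^2+(\gamma-1)\|\nabla\phi\|_{L^2}^2\qquad(1\le\gamma<\infty),\label{S1}\\
\|\phi\|_{L^4}^2&\le\sum_\ell(2\ell+1)\|\phi_\ell\|_{L^2}^2,\label{S2}\\
\|\phi-\phi_0\|_{L^2}&\le\|\nabla\phi\|_{L^1}.\label{S3}
\end{align}
The first two are in \cite{beck}; the second is a form of Lieb's inequality \cite{lieb}. The third follows from the coarea formula and Minkowski's inequality, since a set of measure $v$ has normalized perimeter at least $\sqrt{v(1-v)}$.

Next put
$$
H_y=\int_\cC|w_y|^2,\qquad H_\theta=\int_\cC|\nabla_\theta w|^2,\qquad T=\int_\cC|w|^2+4H_\theta,
$$
so that $H=H_y+T/4$. The sharp Sobolev inequality \cite{tal} reads $\int_\cC|w|^6\le\frac{256}{27\pi^2}H^3$. Applying it to $w(sy,\theta)$ and optimizing in $s$, we get $\int_\cC|w|^6\le\frac4{\pi^2}H_yT^2\le H^2T$. Interpolation with $\int_\cC|w|^2\le T$ gives
\begin{equation}\label{L1}
\int_\cC|w|^{2p}\le H^\al T\qquad(\al\le2).
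\end{equation}
Interpolating instead between $\int_\cC|w|^6\le H^3$ and $\int_\cC|w|^2\le4H$ gives
\begin{equation}\label{L2}
\int_\cC|w|^{2p}\le2^{2-\al}H^p\qquad(\al\le2).
\end{equation}
Finally, $(2\ell+1)\|w_\ell(y)\|_{L^2}^2\le\int_\cC|\partial_yw_\ell|^2+(\ell+\frac12)^2|w_\ell|^2$. So \eqref{S2} yields
\begin{equation}\label{trace}
\sup_y\|w(y,\cdot)\|_{L^4(\mathbb S^2)}^2\le H .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main3}]
By density and Fatou's lemma we may assume that $w=|x|^{1/2}|f|\ne0$ is Lipschitz with compact support in $\cC$. We must show that
$$
I:=\int_\cC w^p(w+w_y)_+\le\frac2qH_0\Big(\frac H{H_0}\Big)^{q/2}.
$$
Equality holds for $U$, since $|U'|\le U/2$. The right side equals
$$
H-\frac\al qH_0+\mathcal D,\qquad\mathcal D=H_0\int_1^{H/H_0}(s^{\al/2}-1)\,ds\ge0 .
$$
The left side is the average of $\int_\cC w^q$ and $\int_\cC w^p|w+w_y|$. Both sides are homogeneous of degree $q$.

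If $w$ does not depend on $\theta$, normalize it so that $m^{\al/2}=\frac12$. Lemma \ref{line} and \eqref{H0} give $I\le\Phi(\frac12)=H-\frac\al qH_0$. This settles the radial case. We now assume $\al\le2$.

\emph{Step 1: integration over the rays.} Let
$$
\Psi(M)=\sup_{\kappa\ge0}\big(\kappa^2M-c_\al\kappa^{1+4/\al}\big),\qquad\gamma=\frac{4+\al}{4-\al}\le3,\qquad T_0=\frac{2(4+\al)}qH_0 .
$$
The function $\Psi$ is a constant multiple of $M^\gamma$. At $M=T_0$ the supremum is attained at $\kappa=\frac12$. Thus
$$
\Psi(T_0)=\frac{T_0}4-\frac\al qH_0,\qquad\Psi'(sT_0)=\frac{s^{\gamma-1}}4\ge\frac{s^2}4\quad(0\le s\le1).
$$
Normalize $w$ so that $T=T_0$, and put $z=H_\theta/T_0\in[0,\frac14]$. Let $M(\theta)=\int w^2dy$. Since $\int_{\mathbb S^2}|\nabla\sqrt M|^2\le H_\theta$, inequality \eqref{S1} gives $\|M\|_{L^\gamma}\le T_0(1-2z)$. Applying Lemma \ref{line} on every ray, we obtain
$$
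I\le H_y+\Psi\big(T_0(1-2z)\big)+\frac18\mathcal E,\qquad\mathcal E=\int_{w>1}w^{2p}.
$$
Consequently
$$
I\le H-\frac\al qH_0-\frac{T_0}{12}\big(1-(1-2z)^3\big)+\frac18\mathcal E .
$$

Let $Y=(H/H_0)^{\al/2}$. If $Y\ge1$, then
$$
\mathcal D=\frac{2H_0}\al\int_1^Y(s-1)s^{2/\al-1}ds\ge\frac{H_0}\al(Y-1)^2\ge\frac{T_0}6(Y-1)^2,
$$
because $\al(4+\al)\le3q$. It therefore suffices to prove
\begin{equation}\label{goal}
\frac{\mathcal E}{8T_0}\le\frac{1-(1-2z)^3}{12}+\frac{(Y-1)_+^2}6 .
\end{equation}

\emph{Step 2: the large values of $w$.} By \eqref{H0bound} we have $H^\al\le Y^2/8$. So \eqref{L1} gives $\mathcal E/(8T_0)\le Y^2/64$. If $Y\ge\frac32$, this is at most $\frac9{64}(Y-1)^2$, and \eqref{goal} follows.

Let $Y\le\frac32$, so that $H^\al\le\frac9{32}$. Fix $y$ and put $\phi=w(y,\cdot)^p$. By \eqref{trace}, and since $p/(2\al)\ge\frac34$, its mean satisfies
$$
\phi_0\le H^{p/2}\le\Big(\frac9{32}\Big)^{3/4}<\frac25 .
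$$
Hence $\phi\le\frac53(\phi-\phi_0)$ wherever $w>1$. By \eqref{S3}, the Cauchy--Schwarz inequality and \eqref{trace},
$$
\int_{\mathbb S^2}\phi^21_{w>1}\le\frac{25}9p^2\int_{\mathbb S^2}w^{2\al}\int_{\mathbb S^2}|\nabla_\theta w|^2\le25H^\al\int_{\mathbb S^2}|\nabla_\theta w|^2 .
$$
We integrate in $y$ and combine the result with \eqref{L1}. As $Y^2\le\frac{10}9+10(Y-1)_+^2$, we get
$$
\frac{\mathcal E}{8T_0}\le\frac{Y^2}{64}\min(1,25z)\le\frac1{12}\cdot\frac5{24}\min(1,25z)+\frac{(Y-1)_+^2}6 .
$$
The function $1-(1-2z)^3$ is concave and increasing on $[0,\frac14]$ and vanishes at $0$. At $z=\frac1{25}$ it exceeds $0.22>\frac5{24}$. This proves \eqref{goal}.
\end{proof}

\subsection{Positivity up to the level $K_g$}
We prove Proposition \ref{positive} in the setting of Theorem \ref{main2}, where $K_*=K_g$. The point is that the energy constraint forces $f$ to be nearly parallel to $v=(-\Delta)^{-1}F(f)$ when $K(f)$ is close to $K_*$.

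Since $\cA\ge0$, the inequality $\cV(sf)\ge0$ for some $s\ge1$ implies $\cV(f)\ge0$. Also $E_g\ge E_*$ on $\{K=K_*\}$, by \eqref{sob}. So we may assume that $E_g(f)=E_*$ and $K(f)\le K_*$. We may also assume that $P(f)>0$. Write $K=K(f)=kK_*$ and $P=P(f)=X^{q/2}K_*$. Then
\begin{equation}\label{kX}
0<X\le k\le1,\qquad k=\frac{\al+2X^{q/2}}q .
\end{equation}
By H\"older's inequality, $\int|F(f)||\phi|\le P^{p/q}P(\phi)^{1/q}$. So \eqref{sob} gives
\begin{equation}\label{dual}
K(v)\le\big\||F(f)|\big\|_{\hm}^2\le X^pK_*,\qquad\ip{\nabla v}{\nabla f}=P .
\end{equation}

\begin{proof}[Proof of Proposition \ref{positive} in case $(1)$]
Here $q=6$ and $k=(2+X^3)/3$, and all functions are radial.

\emph{Step 1: $Z$ is a contraction on $\h_{rad}$.} Expanding $\coth s=1+2\sum_{n\ge1}e^{-2ns}$, we find that the symbol of $Z$ is $a+i(2\zeta a+\beta)$, where
$$
a=\frac1{1+4\zeta^2},\qquad\beta=\sum_{n\ge1}\frac\zeta{\zeta^2+(2n+\frac12)^2}.
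$$
Comparison with an integral gives $|\beta|\le\frac\pi4$. Also
$$
0\le\frac\beta\zeta\le\sum_{n\ge1}\frac1{(2n-\frac12)(2n+\frac32)}=\frac13 .
$$
The squared modulus of the symbol is
$$
a+(1-a)\Big(\beta^2+\frac\beta\zeta+\frac{\beta^2}{4\zeta^2}\Big).
$$
This is at most $1$, since $\frac{\pi^2}{16}+\frac13+\frac1{36}<1$.

\emph{Step 2: projection along $f$.} Let $\cA=\cA(f)=\re\ip{\nabla f}{\nabla Zf}$ and $\rho=(K-\cA)/\cA$. In the real Hilbert space $\h$, the components of $Zf$ and $v$ orthogonal to $f$ have squared norms at most $K-\cA^2/K$ and $X^5K_*-P^2/K$. Therefore
$$
\cV(f)\ge\frac{\cA}k\Big(k-X^3-\sqrt{X^5(k-X)\rho(\rho+2)}\Big).
$$
We have $k-X^3=\frac23(1-X^3)$ and $k-X=\frac13(1-X)^2(2+X)$. So it suffices to prove
\begin{equation}\label{two}
X^4\rho(\rho+2)\le\frac{13}4\le\frac{4(1+X+X^2)^2}{3X(2+X)} .
\end{equation}
With $X=(1+r)/2$, $|r|\le1$, the second inequality becomes
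$$
\tfrac14-\tfrac52r+\tfrac{81}4r^2+8r^3+r^4\ge0 .
$$
This holds because the left side is at least $\frac14(1-10r+49r^2)>0$.

\emph{Step 3: a bound for $\rho$.} Let $G(y)=|x|^{5/2}F(f)$, so that $P=4\pi\int G\bar w\,dy$. The Green function of $\frac1{2\kappa}(-\partial_y^2+\kappa^2)$ is $e^{-\kappa|y|}$. For $\kappa\ge\frac12$, \eqref{dual} gives
$$
4\pi\iint e^{-\kappa|y-y'|}|G(y)||G(y')|\,dy\,dy'\le\big\||F(f)|\big\|_{\hm}^2\le X^5K_* .
$$
By the Cauchy--Schwarz inequality,
$$
P^2\le X^5K_*\cdot\frac{4\pi}{2\kappa}\int|w'|^2+\kappa^2|w|^2=X^5K_*\,\cA\Big(\frac\rho{2\kappa}+2\kappa\Big).
$$
If $\rho\ge1$, we take $2\kappa=\sqrt\rho$ and obtain $\sqrt\rho+1/\sqrt\rho\le2k/X$.

Put $Y=(4-X^2)/3\in[1,\frac43]$. The inequality $Y/X+X/Y\ge2k/X$ is equivalent to $(1+2X)(4-X^2)\le9$. The latter is true, since its left side increases on $[0,1]$. Hence $\rho\le Y^2/X^2$, and this also holds when $\rho<1$. Writing $Y=1+r$ with $0\le r\le\frac13$, we conclude that
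$$
X^4\rho(\rho+2)\le Y^2(Y^2+2X^2)=3+2r-4r^2-2r^3+r^4\le3+2r-4r^2\le\tfrac{13}4 .
$$
This proves \eqref{two}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{positive} in case $(2)$]
Here $1\le\al\le2$. Let $\Gamma=x\cdot\nabla+\frac12$, which is $\partial_y$ on the cylinder. Then $\cV(f)=K-P-\re\ip{F(f)}{\Gamma f}$. Since $|x|F(f)\in L^2$, Plancherel's theorem in $y$ gives $\re\ip{F(f)}{\Gamma v}=0$. Also $\||x|^{-1}\Gamma\phi\|_{L^2}^2\le K(\phi)$. Subtracting from $f$ its projection on $v$ and using \eqref{dual}, we get
$$
|\re\ip{F(f)}{\Gamma f}|^2\le\||x|F(f)\|_{L^2}^2\,(k-X)K_* .
$$

Testing with $Q_b$ shows that $K_*\le g_i^{-2/\al}K(Q_b)$. So $(K_*/4\pi)^\al\le q^2/(32g_i^2)$, by \eqref{H0bound}. Now \eqref{L2} and the bound $q^22^{-\al}\le\frac92$ yield
$$
\||x|F(f)\|_{L^2}^2\le2^{2-\al}\Big(\frac{K_*}{4\pi}\Big)^\al k^pK_*\le\frac9{16g_i^2}k^pK_*\le\al k^pK_* .
$$

Put $d=1-k\in[0,\frac2q]$. By \eqref{kX}, $K-P=\frac\al2dK_*$ and $X=(1-\frac q2d)^{2/q}$. Write $k-X=\frac\al4d^2\psi(d)$. It remains to show that $\psi(d)\le(1-d)^{-p}$. The binomial series shows that $\psi(d)=1+\frac p3d+\cdots$ has positive coefficients, and $\psi(\frac2q)=q$. Hence
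$$
\psi(d)\le1+\frac p3d+\Big(p-\frac{2p}{3q}\Big)\frac{q^2d^2}4\le1+pd+\frac{pq}2d^2\le(1-d)^{-p}.
$$
The middle step uses $(\frac{q^2}4-\frac{2q}3)d\le\frac q2-\frac43\le\frac23$.
\end{proof}

\section{Proof of the main theorems}
We prove Theorems \ref{main1} and \ref{main2} together. Fix $0<e<E_*$, take $A=\sqrt{K_*}$, and let
$$
\cK_e=\{f\in\cH:\ E_g(f)\le e,\ K(f)<K_*\}.
$$
Constants may now also depend on $e$.

\subsection{Variational estimates}

\begin{lem}\label{var}
\begin{enumerate}
\item[$(i)$] If $K(f)\le K_*$, then $E_g(f)\ge\frac\al{2q}K(f)$. In particular, $K\le\frac e{E_*}K_*$ on $\cK_e$.
\item[$(ii)$] If $f_n\in\cK_e$ and $f_n\rightharpoonup f$, then $E_g(f_n)\ge E_g(f)+\frac\al{2q}K(f_n-f)+o(1)$. In particular, $\cK_e$ is weakly closed.
\item[$(iii)$] There is $c>0$ such that $\cV(f)\ge c\int|x|^{-2}|f|^2dx$ on $\cK_e$.
\end{enumerate}
\end{lem}

\begin{proof}
Part $(i)$ follows from \eqref{sob}. For $(ii)$, the Brezis--Lieb lemma \cite{bl} gives $E_g(f_n)=E_g(f)+E_g(f_n-f)+o(1)$. Since $K(f_n-f)\le K(f_n)+o(1)$, part $(i)$ applies to $f_n-f$ for large $n$.

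For $(iii)$ let $s^2=E_*/e$. Then $K(sf)\le K_*$ and $E_g(sf)\le s^2E_g(f)\le E_*$. Proposition \ref{positive} gives $\cV(sf)\ge0$, that is, $\cV(f)\ge(1-s^{-\al})\cA(f)$. We conclude by \eqref{Alower}.
\end{proof}

\begin{lem}\label{average}
For every $\ve>0$ there is $\delta>0$ such that every solution $u:J\to\cK_e$ on a compact interval satisfies
$$
\int_J\int_{|x|\le\delta|J|^{1/2}}\frac{|u|^2}{|x|^2}\,dx\,dt\le\ve|J| .
$$
\end{lem}

\begin{proof}
Let
$$
f=\chi_Ru,\qquad d_R(t)^2=\int_{R\le|x|\le2R}\Big(|\nabla u|^2+\frac{|u|^2}{|x|^2}\Big)dx .
$$
Then $\sum_Rd_R^2\les1$, and $if_t+\Delta f+F(f)=G$ with
$$
G=2\nabla\chi_R\cdot\nabla u+u\Delta\chi_R+(\chi_R^p-\chi_R)F(u).
$$
By \eqref{xF}, $\||x|G\|_{L^2}\les d_R$.

The local Sobolev inequality shows that both $K$ and $E_g$ are additive for the decomposition $u=f+(u-f)$, up to $O(d_R^2)$. If $d_R(t)$ is below a small constant, Lemma \ref{var}$(i)$ then gives $E_g(u-f)\ge0$ and $f\in\cK_{(e+E_*)/2}$, so that Lemma \ref{var}$(iii)$ applies. At other times $|\cV(f)|\les1\les d_R$. In both cases
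$$
\cV(f)\ge c\int_{|x|\le R}\frac{|u|^2}{|x|^2}dx-Cd_R .
$$
By \eqref{Zbound}, $|\ip{Zf}f|\les\||x|f\|_{L^2}\les R^2$. So Lemma \ref{identity} yields
$$
\int_J\int_{|x|\le R}\frac{|u|^2}{|x|^2}dx\,dt\les R^2+\int_Jd_R\,dt .
$$
Among the $n$ largest dyadic $R\le|J|^{1/2}/n$ there is one with $\int_Jd_R^2\,dt\les|J|/n$. For this $R$ the right side is $O(n^{-1/2}|J|)$. We take $n$ large and $\delta=2^{-n}/n$.
\end{proof}

\subsection{Finiteness of concentration}

\begin{prop}\label{count}
Let $0<\eta\le\eta_0$. Every solution $u:I\to\cK_e$ satisfies
$$
\int_I\mathcal N_\eta(u(t))\,dt\le C(\eta,e,K_*,b).
$$
\end{prop}

\begin{proof}
We may assume that $I=[0,T]$. Let $L$ be as in Proposition \ref{pred}. A \emph{chain} is a sequence of concentration points $(t_j,R_j)$, $0\le j\le n$, with
$$
R_j^2\le t_j-t_{j+1}\le LR_j^2,\qquad R_j/L\le R_{j+1}\le LR_j .
$$

\emph{Step 1: chains have bounded length.} Put $I_j=[t_{j+1},t_j]$. By \eqref{mass}, $\mu_{R_j}(u(t))\ge\eta/2$ on a fixed proportion of $I_j$. Hence
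$$
\int_{I_j}\int_{|x|\le2R_j}\frac{|u|^2}{|x|^2}dx\,dt\ge c_0|I_j| .
$$
Let $J$ be a union of consecutive intervals $I_j$. Lemma \ref{average} with $\ve=c_0/2$ shows that one of them has $2R_j>\delta|J|^{1/2}$. So the longest has length at least $c_1|J|$, where $c_1=\delta^2/4$.

Start with $J_0=\bigcup_{j<n}I_j$. Given $J_k$, remove its longest interval, and let $J_{k+1}$ be the one of the two remaining blocks that contains more intervals. We obtain nested nonempty blocks $J_k$ for $0\le k\le\log_2(n+1)-1$, with $|J_{k+1}|\le(1-c_1)|J_k|$. Let $t_*$ belong to all of them.

Each $J_k$ contains the time of a concentration point whose scale $r_k$ satisfies $c_1|J_k|/L\le r_k^2\le|J_k|$. By \eqref{persist} there is a fixed $D$ such that $\mu_{Dr_k}(u(t_*))\ge\eta/(2D)$ for every $k$. Each dyadic number occurs a bounded number of times among the $r_k$. So \eqref{hardy} bounds the number of blocks, and $n\le n_0$ for a constant $n_0$.

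\emph{Step 2: counting.} Starting from any concentration point $(t,R)$, form a maximal chain. Its last point satisfies $(i)$ or $(ii)$ of Proposition \ref{pred}. Thus, for a constant $B=B(L,n_0)$, either $t\le BR^2$ or
$$
\int_{t-BR^2}^t\int_{R/B\le|x|\le BR}|e^{is\Delta}u(0)|^{10}dx\,ds\ge L^{-10}.
$$
In the first case, \eqref{persist} and \eqref{hardy} at time $0$ leave only boundedly many values of $R$. Each contributes at most $B$ to $\int\mathcal N_\eta\,dt$. By Chebyshev's inequality and Fubini's theorem, the second case contributes at most
$$
BL^{10}\sum_R\int_\R\int_{R/B\le|x|\le BR}|e^{is\Delta}u(0)|^{10}dx\,ds .
$$
This is bounded, by the Strichartz estimate.
\end{proof}

\subsection{Global well-posedness}
Let $\vp$ satisfy \eqref{e-cond}, and choose $e$ with $E_g(\vp)<e<E_*$.

Let $\Pi_n$ be the Fourier projection on $\{1/n\le|\xi|\le n\}$. The problem
$$
i\partial_tu_n+\Delta u_n+\Pi_nF(u_n)=0,\qquad u_n(0)=\Pi_n\vp
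$$
is an ordinary differential equation in $\Pi_n\cH$, and it conserves $E_g$. For large $n$, Lemma \ref{var}$(i)$ and continuity keep $u_n(t)$ in $\cK_e$, so $u_n$ is global. The proof of Lemma \ref{compact} gives a limit $u$, which is a solution on $\R$ with $u(0)=\vp$. By Lemma \ref{var}$(ii)$, $u(t)\in\cK_e$ and $E_g(u(t))\le E_g(\vp)$.

By Proposition \ref{count} and Lemma \ref{diff}, two solutions with values in $\cK_e$ that agree at one time are equal. Repeating the construction from the datum $u(t)$ therefore gives $E_g(\vp)\le E_g(u(t))$. So the energy is conserved.

Let $\vp_n\to\vp$ in $\cH$ and $t_n\to t$, and now let $u_n$ be the solutions with data $\vp_n$. Lemma \ref{compact} and uniqueness give $u_n(t_n)\rightharpoonup u(t)$. The energies converge, so the convergence is strong by Lemma \ref{var}$(ii)$. This proves both $u\in C(\R;\cH)$ and continuous dependence.

Finally, let $\tilde u\in C(J;\cH)$ be any solution with the same datum on a compact interval $J$. By compactness of its orbit, $\sup_J\mu_R(\tilde u(t))\to0$ as $R\to0$. Hence $\mathcal N_\eta(\tilde u(t))$ is bounded on $J$ for every $\eta>0$, and the same is true for $u$. Lemma \ref{diff}, with a larger $A$ if necessary, shows that $\tilde u=u$.

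\subsection{Scattering}
By time reversal it suffices to consider $t\to+\infty$. By \eqref{mass}, if $\mu_R(u(t))>2\eta$ for some $R$, then $\int_t^\infty\mathcal N_\eta(u(s))\,ds\ge c(\eta)$. So Proposition \ref{count} implies that $\sup_R\mu_R(u(t))\to0$. By Lemma \ref{potential} and \eqref{holder},
\begin{equation}\label{decay}
\|\Omega_{u(t)}\|_{L^{3/2,\infty}}+\|F(u(t))\|_{\hm}\to0\qquad(t\to\infty).
\end{equation}

Put $z_h(t)=u(t+h)-u(t)$ and $\omega(h)=\sup_t\|z_h(t)\|_{L^2}$. By Proposition \ref{count} and Lemma \ref{diff}, $e^{-it\Delta}z_h(t)$ converges in $L^2$, and $\omega(h)\les\inf_t\|z_h(t)\|_{L^2}$ uniformly in $h$.

Let $P_N$ be the sharp Fourier projection on $\{N/2<|\xi|\le N\}$. For $h\le T$, with the norms on the right taken over $[0,2T]\times\R^3$, we have
$$
T\omega(h)^2\les\int_0^T\|z_h(t)\|_{L^2}^2dt\le\sum_N\min\big(h^2\|P_Nu_t\|_{L^2}^2,\,4\|P_Nu\|_{L^2}^2\big).
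$$
The integral of the right side against $h^{-2}dh$ is at most
$$
4\sum_N\|P_Nu_t\|_{L^2}\|P_Nu\|_{L^2}\les\|u_t\|_{L^2_t\hm}\|u\|_{L^2_t\h}\les T .
$$
Letting $T\to\infty$, we obtain $\int_0^\infty\omega(h)^2h^{-2}dh<\infty$. Hence there are $h_N\in[N^{-2},2N^{-2}]$ such that the sequence $\beta_N=N\omega(h_N)$ belongs to $\ell^2$.

Duhamel's formula reads
\begin{equation}\label{duh}
(e^{ih\Delta}-1)u(t)=z_h(t)-i\int_0^he^{i(h-s)\Delta}F(u(t+s))\,ds .
\end{equation}
For $h=h_N$ the operator $e^{ih\Delta}-1$ is invertible on the range of $P_N$, uniformly in $N$. So \eqref{decay} and \eqref{duh} show that $P_Ne^{-it\Delta}u(t)$ converges for each $N$.

To sum over $N$, let $c_N=\sup_{t\ge t_0}\|P_Nu(t)\|_{\h}$. By \eqref{holder}, multiplication by $g|u|^\al$ maps $\dot H^{1\pm1/4}$ to $\dot H^{-1\pm1/4}$ with norm $O(\|\Omega_u\|_{L^{3/2,\infty}})$. Thus \eqref{duh} gives
$$
c_N\le C\beta_N+\ve(t_0)\sum_{N'}\min\Big(\frac N{N'},\frac{N'}N\Big)^{1/4}c_{N'},
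$$
where $\ve(t_0)\to0$ by \eqref{decay}. For large $t_0$, the last term defines a positive operator of norm at most $\frac12$ on both $\ell^\infty$ and $\ell^2$. The sequence $(c_N)$ is bounded, so iteration shows that it belongs to $\ell^2$. By dominated convergence, $e^{-it\Delta}u(t)$ converges in $\h$. This completes the proof of Theorems \ref{main1} and \ref{main2}. \qed

\begin{thebibliography}{99}

\bibitem{bm} L. Baker and J. Murphy, \emph{Scattering for the 1d NLS with inhomogeneous nonlinearities}, arXiv:2509.13438.

\bibitem{beck} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.

\bibitem{bour} J. Bourgain, \emph{Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case}, J. Amer. Math. Soc. 12 (1999), 145--171.

\bibitem{bl} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

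\bibitem{chl} Y. Cho, S. Hong and K. Lee, \emph{On the global well-posedness of focusing energy-critical inhomogeneous NLS}, arXiv:1905.10063.

\bibitem{cl} Y. Cho and K. Lee, \emph{On the focusing energy-critical inhomogeneous NLS: weighted space approach}, arXiv:2002.12355.

\bibitem{dod} B. Dodson, \emph{Global well-posedness and scattering for the focusing, energy-critical nonlinear Schr\"odinger problem in dimension $d=4$ for initial data below a ground state threshold}, arXiv:1409.1950.

\bibitem{del} J. Dolbeault, M. J. Esteban and M. Loss, \emph{Symmetry of extremals of functional inequalities via spectral estimates for linear operators}, J. Math. Phys. 53 (2012), 095204.

\bibitem{fkv} L. Fanelli, D. Krej\v ci\v r\'ik and L. Vega, \emph{Spectral stability of Schr\"odinger operators with subordinated complex potentials}, J. Spectr. Theory 8 (2018), 575--604.

\bibitem{gm} C. M. Guzm\'an and J. Murphy, \emph{Scattering for the non-radial energy-critical inhomogeneous NLS}, arXiv:2101.04813.

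\bibitem{gx} C. M. Guzm\'an and C. Xu, \emph{Dynamics of the non-radial energy-critical inhomogeneous NLS}, arXiv:2406.07535.

\bibitem{hong} Y. Hong, \emph{Scattering for a nonlinear Schr\"odinger equation with a potential}, arXiv:1403.3944.

\bibitem{kato} T. Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987), 113--129.

\bibitem{kt} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{km} C. E. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. 166 (2006), 645--675.

\bibitem{kv} R. Killip and M. Visan, \emph{The focusing energy-critical nonlinear Schr\"odinger equation in dimensions five and higher}, Amer. J. Math. 132 (2010), 361--424.

\bibitem{lieb} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

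\bibitem{oneil} R. O'Neil, \emph{Convolution operators and $L(p,q)$ spaces}, Duke Math. J. 30 (1963), 129--142.

\bibitem{park} D. Park, \emph{Global well-posedness and scattering for the focusing energy-critical inhomogeneous nonlinear Schr\"odinger equation with non-radial data}, arXiv:2410.12321.

\bibitem{pech} H. Pecher, \emph{Solutions of semilinear Schr\"odinger equations in $H^s$}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 67 (1997), 259--296.

\bibitem{sof} A. Soffer, \emph{Monotonic local decay estimates}, arXiv:1110.6549.

\bibitem{sz} Q. Su and Z. Zhao, \emph{Scattering below the ground state for the three-dimensional focusing energy-critical NLS}, arXiv:2609.30228.

\bibitem{nagy} B. Sz.-Nagy, \emph{\"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung}, Acta Sci. Math. (Szeged) 10 (1941), 64--74.

\bibitem{tal} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. 110 (1976), 353--372.

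\bibitem{tao} T. Tao, \emph{Global well-posedness and scattering for the higher-dimensional energy-critical nonlinear Schr\"odinger equation for radial data}, New York J. Math. 11 (2005), 57--80.

\end{thebibliography}

\end{document}
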